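# Partition relations with infinitely many colours at successors of large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $\kappa$ is weakly compact, then $\kappa^+\to(\alpha)^2_\theta$ for all $\alpha<\kappa\cdot2$ and $\theta<\kappa$. If there is a $(\kappa,1)$-morass, then $\kappa^+\not\to(\kappa\cdot2)^2_\omega$. So the bound $\kappa\cdot 2$ is exact in $L$, and supercompactness does not improve it. Relative to a measurable cardinal above $\kappa$, the relation $\kappa^+\to(\kappa\cdot2)^2_\omega$ is independent of the supercompactness of $\kappa$.

## §1

We determine how far weak compactness, strong compactness or supercompactness of $\kappa$ extends the Erdős–Rado theorem at $\kappa^+$ when the number of colours is infinite. The main result is 1.2.

**1.1 Theorem.** *If $\kappa$ is weakly compact and $\zeta,\theta<\kappa$, then $\kappa^+\to(\kappa+\zeta)^2_\theta$.*

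**1.2 Theorem.** *If $\kappa$ is regular and uncountable and there is a $(\kappa,1)$-morass, then $\kappa^+\not\to(\kappa\cdot2)^2_\omega$.*

**1.3 Theorem.** *Let $\kappa$ be weakly compact. Let $I$ be a proper $\kappa^+$-complete ideal on $\kappa^+$ containing the singletons, and let $\mathcal D\subseteq I^+$ satisfy:*

*(a) every member of $I^+$ includes a member of $\mathcal D$;*

*(b) every decreasing sequence in $\mathcal D$ of length $<\kappa$ has its intersection in $I^+$.*

*Then $\kappa^+\to(\alpha)^2_\theta$ for all $\alpha<\kappa^2$ and $\theta<\kappa$.*

**1.4 Conclusion.** *1) If $0^\#$ does not exist and $\kappa$ is weakly compact, then for every infinite $\theta<\kappa$,*
$$\kappa^+\to(\alpha)^2_\theta\quad\text{iff}\quad\alpha<\kappa\cdot2 .$$

*2) If $\kappa$ is supercompact, then this equivalence holds in a forcing extension in which $\kappa$ remains supercompact.*

*3) If there is also a measurable cardinal above $\kappa$, then in another forcing extension $\kappa$ is supercompact and $\kappa^+\to(\alpha)^2_\theta$ for all $\alpha<\kappa^2$ and $\theta<\kappa$.*

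The problem goes back to the theorem of Erdős and Rado [ER] that $(2^{<\lambda})^+\to(\lambda+1)^2_\theta$ for regular $\lambda$ and $\theta<\lambda$. For finitely many colours, Baumgartner, Hajnal and Todorčević [BHT] obtained $\lambda+\xi$ whenever $2^{|\xi|}<\lambda$. Still with finitely many colours, Foreman and Hajnal [FH] obtained homogeneous subsets of $\kappa^+$ far longer than $\kappa\cdot2$ when $\kappa$ is measurable. For infinitely many colours, Shelah [Sh] proved $(2^{<\lambda})^+\to(\lambda+\zeta)^2_\theta$ for regular $\lambda$ above a strongly compact $\kappa$ and $\zeta,\theta<\kappa$. Theorem 1.1 derives this relation at $\lambda=\kappa$ from weak compactness. By 1.4(2), the restriction $\zeta<\kappa$ cannot be relaxed there.

In the negative direction, the decomposition of Milner and Rado [MR] gives $\kappa^+\not\to(\kappa^\omega)^2_\omega$. Theorem 1.2 lowers $\kappa^\omega$ to $\kappa\cdot2$, in particular for every regular uncountable $\kappa$ in $L$. Rebholz [Re] used morasses to get negative relations when $\kappa$ is a successor cardinal. Large $\kappa$ behave differently: if $\kappa$ is measurable, then by Hajnal [Ha] every colouring with fewer than $\kappa$ colours is constant on some product $A\times B$ of sets of type $\kappa$. Our proof therefore has to compare the colours inside $A$ and $B$ with the colour between them.

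*Notation.* Products and powers in the goals of partition relations are ordinal operations. A set is *small* if its cardinality is less than $\kappa$. We write $c(x,y)=c(y,x)$ for the colour of $\{x,y\}$. For a filter $U$ and a function $h$, $\lim_U h=i$ means that $h^{-1}\{i\}\in U$. For an ideal $I$, the sets in $I$ are *null*, and the other sets, which form $I^+$, are *positive*.

## §2

Here we prove 1.1 and 1.3. Fix a weakly compact $\kappa$, a cardinal $\theta<\kappa$ and $c:[\kappa^+]^2\to\theta$. The use of submodels follows [BHT]. The functions $G_\delta$ and Lemma 2.2 are adapted from [Sh].

A *model* is an $N\prec H(\chi)$, for a fixed large regular $\chi$, such that $|N|=\kappa$, $\kappa+1\subseteq N$, $c\in N$, and $N$ is closed under sequences of length $<\kappa$. Then $N\cap\kappa^+$ is an ordinal of cofinality $\kappa$. In both proofs we choose an increasing sequence of models $\langle N_\delta:\delta\in S\rangle$ with $N_\delta\cap\kappa^+=\delta$. The following objects are chosen along with it.

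**2.1 Definition.** Suppose that $N_\delta$ and everything of smaller index have been chosen. For $\delta\le\gamma<\kappa^+$, let $U_{\delta,\gamma}$ be a proper $\kappa$-complete filter on $\delta$ such that:

(a) if $X\in N_\delta$ and $\gamma\in X\subseteq\kappa^+$, then $X\cap\delta\in U_{\delta,\gamma}$;

(b) for $z<\gamma$, the limit $G_\delta(z,\gamma)=\lim_{U_{\delta,\gamma}}c(\cdot,z)$ exists;

(c) for $\varepsilon\in S\cap\delta$ and $\delta\le z<\gamma$, the limit $H_{\varepsilon,\delta}(z,\gamma)=\lim_{U_{\delta,\gamma}}G_\varepsilon(\cdot,z)$ exists.

The sets in (a) generate a proper $\kappa$-complete filter, by elementarity and closure. Clauses (a)–(c) involve only $\kappa$ sets, so $U_{\delta,\gamma}$ exists by the filter extension property of weakly compact cardinals.

By (a), $U_{\delta,\gamma}$ contains the final segments of $\delta$, and $G_\delta(z,\gamma)=c(z,\gamma)$ for $z<\delta$. It follows that the limit in (c) also exists when $\varepsilon\in S$ and $\delta\le\varepsilon\le z<\gamma$. We keep the same notation in that case, and have
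$$H_{\varepsilon,\delta}(z,\gamma)=G_\delta(z,\gamma)\qquad(\varepsilon\ge\delta).$$

**2.2 Lemma.** *Let $\delta\in S$, $\delta\le z<\kappa^+$, $i<\theta$ and $Y\subseteq\delta$. Assume that for every small $s\subseteq\delta$ there is $\gamma>z$ such that*
$$c(x,\gamma)=c(x,z)\ \ (x\in s),\qquad G_\delta(z,\gamma)=i,\qquad Y\in U_{\delta,\gamma}.$$
*Then $Y$ has an $i$-homogeneous subset of type $\kappa$.*

*Proof.* Suppose that $s\subseteq Y$ is small and $s\cup\{z\}$ is $i$-homogeneous. Take $\gamma$ for $s$. For $U_{\delta,\gamma}$-almost every $y$, we have that $y\in Y$, $y$ lies above $s$, and $s\cup\{y,z\}$ is $i$-homogeneous. Repeat this step $\kappa$ times. $\square_{2.2}$

*Proof of Theorem 1.1.* Build a continuous increasing chain $\langle N_\alpha:\alpha<\kappa^+\rangle$ of elementary submodels such that $N_0$ and each $N_{\alpha+1}$ are models, and $N_\alpha\in N_{\alpha+1}$. Let $S$ consist of the $\delta$ of cofinality $\kappa$ with $N_\delta\cap\kappa^+=\delta$. For $\delta\in S$, put $\langle U_{\delta,\gamma}:\delta\le\gamma<\kappa^+\rangle$ into $N_{\delta+1}$.

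Fix $z^*\in S$ which is a limit point of $S$. A *neighbourhood* is a set $X\in N_{z^*}$ with $z^*\in X\subseteq\kappa^+$. Neighbourhoods are closed under small intersections and are unbounded below $z^*$. For $\delta\in S\cap z^*$ let
$$C_\delta=\{i<\theta:\text{ every neighbourhood contains some }x<z^*\text{ with }G_\delta(x,z^*)=i\}.$$

**2.3 Claim.** *If $i\in C_\delta$, then every neighbourhood $X$ contains some $\gamma>z^*$ with $G_\delta(z^*,\gamma)=i$.*

*Proof.* Otherwise
$$X'=\{x\in X\setminus\delta:\text{ no }\gamma\in X\text{ above }x\text{ has }G_\delta(x,\gamma)=i\}$$
is a neighbourhood. So some $x\in X'\cap z^*$ has $G_\delta(x,z^*)=i$. This contradicts $z^*\in X$. $\square_{2.3}$

*Continuation of the proof of Theorem 1.1.* As $2^\theta<\kappa=\operatorname{cf}(z^*)$, there is $C$ such that $C_\delta=C$ for unboundedly many $\delta\in S\cap z^*$. Fix $\varepsilon$ with $C_\varepsilon=C$, and a neighbourhood $X$ such that $G_\varepsilon(x,z^*)\in C$ for all $x\in X\cap z^*$. Let $Z$ be the set of $z\in[\varepsilon,\kappa^+)$ such that:

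(i) $G_\varepsilon(x,z)\in C$ for all $x\in X\cap z$;

(ii) for every $i\in C$ and every small $s\subseteq z$, there is $\gamma>z$ with $G_\varepsilon(z,\gamma)=i$ and $G_\varepsilon(x,\gamma)=G_\varepsilon(x,z)$ for all $x\in s$.

By 2.3 and the closure of $N_{z^*}$ we have $z^*\in Z$, so $Z$ is a neighbourhood. Choose $\delta\in S\cap(\varepsilon,z^*)$ with $C_\delta=C$ and $X\in N_\delta$. Then choose $z\in Z\cap(\delta,z^*)$. Put
$$i=H_{\varepsilon,\delta}(z,z^*),\qquad Y=\{y\in[\varepsilon,\delta):G_\varepsilon(y,z)=i\}.$$
Both $Y$ and $X\cap\delta$ belong to $U_{\delta,z^*}$. Hence they meet, and (i) gives $i\in C=C_\delta$.

For small $s\subseteq\delta$, the set
$$\{\gamma\ge\delta:\ Y\in U_{\delta,\gamma}\text{ and }c(x,\gamma)=c(x,z^*)\text{ for all }x\in s\}$$
is a neighbourhood. So by 2.3, Lemma 2.2 applies to $\delta,z^*,i,Y$. Let $b\subseteq Y$ be $i$-homogeneous of type $\zeta$, and put
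$$Y'=\{x<\varepsilon:c(x,y)=i\text{ for all }y\in b\}.$$
Given a small $s\subseteq\varepsilon$, apply (ii) to $s\cup b$. The resulting $\gamma$ has $G_\varepsilon(y,\gamma)=i$ for all $y\in b$, so $Y'\in U_{\varepsilon,\gamma}$. Thus 2.2 also applies to $\varepsilon,z,i,Y'$. The union of $b$ with an $i$-homogeneous subset of $Y'$ of type $\kappa$ is as required. $\square_{1.1}$

*Proof of Theorem 1.3.* We use the hypothesis on $\mathcal D$ in the following way. Suppose that we have a small family of positive sets and a small list of demands. Suppose that each demand can always be met by shrinking to positive subsets, and stays met under further shrinking. Then all the demands can be met together: treat them in turn, shrink into $\mathcal D$ after each step, and intersect at limits.

Let $d(z,\gamma)<\theta$ be defined for all sufficiently large $z<\gamma<\kappa^+$. For positive $Q,P$ put
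$$d[Q,P]=\big\{i:\{z\in Q:\{\gamma\in P:d(z,\gamma)=i\}\in I^+\}\in I^+\big\}.$$
By completeness, for $I$-almost every $z\in Q$ we have $d(z,\gamma)\in d[Q,P]$ for $I$-almost every $\gamma\in P$. In particular $d[Q,P]\ne\emptyset$.

Call $(Q,P)$ *stable* for $d$ if $d[Q',P']=d[Q,P]$ for all positive $Q'\subseteq Q$ and $P'\subseteq P$. Call a single set $A$ *stable* for $d$ if $d[A',A']=d[A,A]$ for all positive $A'\subseteq A$. Treating one colour at a time, we can shrink any positive set, or pair of positive sets, to a stable one. (Compare the first lemma of [Sh] and the saturated pairs of [RT].)

Let $\nu$ be an infinite cardinal with $\theta\le\nu<\kappa$. It suffices to find a homogeneous set of type $\kappa\cdot\nu$. By induction on $\eta<(2^\nu)^+$ we choose increasing ordinals $\delta_\eta$ with their models and filters, decreasing sets $Q_\eta\in\mathcal D$, and positive sets $P_\eta$. In subscripts we write $\eta$ for $\delta_\eta$.

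At stage $\eta$, choose a model $N_\eta$ containing $N_\xi$ and $Q_\xi$ for all $\xi<\eta$, and choose its filters. Take a positive $A\subseteq\bigcap_{\xi<\eta}Q_\xi$ which is stable for $G_\eta$. Take $Q_\eta,P_\eta\subseteq A$ with $(Q_\eta,P_\eta)$ stable for $G_\eta$, and let $C_\eta=G_\eta[Q_\eta,P_\eta]$. By shrinking $Q_\eta$, arrange that $Q_\eta\in\mathcal D$ and that $\{z\in P_\eta:G_\eta(y,z)\notin C_\eta\}$ is null for every $y\in Q_\eta$.

**2.4 Claim.** *Let $\eta<\xi$, and let $P\subseteq P_\eta$ and $P'\subseteq P_\xi$ be positive. Then*
$$H_{\eta,\xi}[P,P']\ \subseteq\ C_\eta\ =\ H_{\xi,\eta}[P',P]\ \subseteq\ H_{\eta,\eta}[P,P].$$

*Proof.* Both $H_{\xi,\eta}$ and $H_{\eta,\eta}$ agree with $G_\eta$, and $P'\subseteq Q_\eta$. So the equality and the last inclusion follow from stability.

By $\kappa^+$-completeness, almost every $z\in P_\eta$ has $G_\eta(y,z)\in C_\eta$ for all $y\in Q_\eta\cap\delta_\xi$. Also $Q_\eta\cap\delta_\xi\in U_{\xi,\gamma}$ for $\gamma\in P_\xi\setminus\delta_\xi$, by 2.1(a). This gives the first inclusion. $\square_{2.4}$

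*Continuation of the proof of Theorem 1.3.* Shrink the sets $P_\eta$ so that they lie above all the $\delta_\xi$, and so that $(P_\eta,P_\xi)$ is stable for $H_{\eta,\xi}$ whenever $\eta<\xi$. Colour each pair $\eta<\xi$ by a member of $H_{\eta,\xi}[P_\eta,P_\xi]$. By the Erdős–Rado theorem, some set $J$ of type $\nu$ is homogeneous, say in colour $i$. As $J$ has no last element, 2.4 gives:

$(*)$ if $\xi,\eta\in J$, and $P'\subseteq P_\xi$ and $P\subseteq P_\eta$ are positive, with $P'=P$ in case $\xi=\eta$, then $i\in H_{\xi,\eta}[P',P]$.

We build an $i$-homogeneous set in $\kappa$ steps. At each step we have a small $i$-homogeneous set $s$ and sets $R_\xi\in\mathcal D$, $R_\xi\subseteq P_\xi$ $(\xi\in J)$, such that
$$G_\xi(x,\gamma)=i\qquad(x\in s,\ \xi\in J,\ \gamma\in R_\xi).$$
The sets $R_\xi$ decrease, so the construction continues at limit steps. Given $\eta\in J$, we show how to add to $s$ an arbitrarily large point below $\delta_\eta$.

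For $x<\delta_\eta$ let $R^x_\xi=\{z\in R_\xi:G_\xi(x,z)=i\}$. Let $Z_\xi$ be the union of those $R_\xi^x$ which are null; then $Z_\xi$ is null. Using $(*)$, shrink a positive subset of $R_\eta$ once for each $\xi\in J$. This yields points $z_\xi\in R_\xi\setminus Z_\xi$ and a single $\gamma\in R_\eta$ such that $H_{\xi,\eta}(z_\xi,\gamma)=i$ for all $\xi\in J$. Now $U_{\eta,\gamma}$-almost every $x$ satisfies
$$c(x,x')=i\quad(x'\in s),\qquad G_\xi(x,z_\xi)=i\quad(\xi\in J).$$
For such $x$ we have $z_\xi\in R^x_\xi\setminus Z_\xi$, so $R^x_\xi$ is positive. Add $x$ to $s$, and replace each $R_\xi$ by a member of $\mathcal D$ inside $R^x_\xi$.

Treating each $\eta\in J$ at $\kappa$ steps, we put $\kappa$ points into each interval $[\sup_{\xi<\eta}\delta_\xi,\delta_\eta)$, $\eta\in J$. The resulting set has type at least $\kappa\cdot\nu$. $\square_{1.3}$

## §3

We turn to 1.2, so $\kappa$ is now any regular uncountable cardinal. By Velleman [Ve], the existence of a $(\kappa,1)$-morass is equivalent to that of the following structure.

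**3.1 Definition.** A *neat simplified $(\kappa,1)$-morass* consists of ordinals $\varphi_\alpha$ $(\alpha\le\kappa)$ and sets $\mathcal F_{\alpha\beta}$ of order preserving maps $\varphi_\alpha\to\varphi_\beta$ $(\alpha\le\beta\le\kappa)$ such that:

(a) $\varphi_0=1$, $\varphi_\kappa=\kappa^+$, and $\varphi_\beta,|\mathcal F_{\alpha\beta}|<\kappa$ for $\alpha\le\beta<\kappa$;

(b) $\mathcal F_{\alpha\alpha}=\{\mathrm{id}\}$, and $\mathcal F_{\alpha\gamma}=\{g\circ f:f\in\mathcal F_{\alpha\beta},\ g\in\mathcal F_{\beta\gamma}\}$ for $\alpha\le\beta\le\gamma$;

(c) $\mathcal F_{\alpha,\alpha+1}=\{\mathrm{id},f_\alpha\}$, where for some $\sigma_\alpha<\varphi_\alpha$ the map $f_\alpha$ is the identity below $\sigma_\alpha$ and $f_\alpha(\sigma_\alpha)=\varphi_\alpha$;

(d) if $\beta$ is a limit ordinal, then any two members of $\bigcup_{\alpha<\beta}\mathcal F_{\alpha\beta}$ factor, as in (b), through a single member of this union;

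(e) the ranges of the members of $\mathcal F_{\alpha\beta}$ cover $\varphi_\beta$.

We use the basic lemma of [Ve]:

(V) if $f,g\in\mathcal F_{\alpha\beta}$ and $f(\tau)=g(\tau')$, then $\tau=\tau'$ and $f\restriction\tau=g\restriction\tau$.

Thus for $u<\kappa^+$ and $\alpha\le\kappa$ there is a unique $u(\alpha)<\varphi_\alpha$ which some member of $\mathcal F_{\alpha\kappa}$ sends to $u$. If $f\in\mathcal F_{\alpha\beta}$ and $f(\tau)=u(\beta)$, then $\tau=u(\alpha)$. In particular, $u(\beta)$ determines $u(\alpha)$ for $\alpha\le\beta$.

Say that $u$ is *active* at $\xi<\kappa$ if $u(\xi)\ge\sigma_\xi$. In that case $u$ *goes left* at $\xi$ if $u(\xi+1)=u(\xi)$, and *goes right* if $u(\xi+1)=f_\xi(u(\xi))$. Put
$$D(u,v)=\{\xi<\kappa:\ u,v\text{ are both active at }\xi\text{ and go in opposite directions}\}.$$
The largest member of $D(u,v)$ is essentially the distance function of the morass, as in [Mo]. We shall need the whole set.

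**3.2 Lemma.** *Let $u,v,w<\kappa^+$ and $\alpha\le\beta\le\kappa$.*

*1) $D(u,v)\cap[\alpha,\beta)=\emptyset$ iff some member of $\mathcal F_{\alpha\beta}$ has both $u(\beta)$ and $v(\beta)$ in its range. In this case $u(\alpha),v(\alpha)$ are ordered as $u(\beta),v(\beta)$ are. In particular, $D(u,v)\cap\beta=\emptyset$ iff $u(\beta)=v(\beta)$.*

*2) $D(u,v)$ is finite. If $u(\beta)<v(\beta)$, then $u$ goes left and $v$ goes right at $\max(D(u,v)\cap\beta)$.*

*3) If $D(v,w)\cap[\alpha,\beta)=\emptyset$ and $v(\alpha)\le w(\alpha)$, then $D(u,v)\cap[\alpha,\beta)\subseteq D(u,w)$.*

*Proof.* Let $\rho\le\beta$ be least such that some member of $\mathcal F_{\rho\beta}$ has $u(\beta)$ and $v(\beta)$ in its range. Factoring this map shows that every ordinal in $[\rho,\beta]$ has the same property, and that $D(u,v)\cap[\rho,\beta)=\emptyset$. By 3.1(d),(e), $\rho$ is $0$ or a successor.

If $\rho=\xi+1$, then neither member of $\mathcal F_{\xi,\xi+1}$ has both $u(\rho)$ and $v(\rho)$ in its range. So $\xi\in D(u,v)$, and the point which goes left is the smaller one at level $\rho$, hence at level $\beta$. This proves (1) and the second sentence of (2). It also shows that every nonempty initial segment of $D(u,v)$ has a maximum, so $D(u,v)$ is finite.

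For (3), let $\xi\in D(u,v)\cap[\alpha,\beta)$. By (1), $v(\xi)\le w(\xi)$. So $w$ is active at $\xi$, and it goes in the same direction as $v$. $\square_{3.2}$

**3.3 Definition.** Let $u$ be active at $\xi$. Put $m_u(\xi)=f(\sigma_\xi)$, where $f\in\mathcal F_{\xi\kappa}$ has $u$ in its range. By (V) this does not depend on $f$. Note that $m_u(\xi)\le u$ and $D(m_u(\xi),u)\subseteq\xi$. By recursion on $\xi$ define the finite set
$$T_u(\xi)=\bigcup\big\{\{t\}\cup T_u(t):\ t\in D(m_u(\xi),u)\big\}\ \subseteq\ \xi .$$

**3.4 Lemma.** *Let $u$ be active at $\xi$, and let $\eta\le\xi$.*

*1) If $t\in T_u(\xi)$, then $u$ is active at $t$ and $T_u(t)\subsetneq T_u(\xi)$.*

*2) There is $t\in\{\xi\}\cup T_u(\xi)$ such that $t\ge\eta$, $m_u(t)\ge m_u(\xi)$ and $D(m_u(t),u)\subseteq\eta$.*

*3) If $u<v$ and $D(u,v)\subseteq\eta$, then $v$ is active at $\xi$, $m_v(\xi)=m_u(\xi)$, and $T_u(\xi)\setminus\eta\subseteq T_v(\xi)$.*

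*Proof.* All parts are by induction on $\xi$, and (1) is immediate. Let $m=m_u(\xi)$.

For (2), if $D(m,u)\subseteq\eta$ take $t=\xi$. Otherwise let $\xi'=\max D(m,u)$, so that $\eta\le\xi'<\xi$. Take $g\in\mathcal F_{\xi'+1,\kappa}$ with $m$ and $u$ in its range. Since $m$ goes left and $u$ goes right at $\xi'$,
$$m<g(\varphi_{\xi'})=g(f_{\xi'}(\sigma_{\xi'}))=m_u(\xi').$$
Apply the induction hypothesis to $\xi'$.

For (3), some member of $\mathcal F_{\xi\kappa}$ has both $u$ and $v$ in its range. This gives the first two assertions. By 3.2(3), $D(m,u)\setminus\eta\subseteq D(m,v)$. Every member of $T_u(\xi)\setminus\eta$ lies in $\{t\}\cup T_u(t)$ for some $t\in D(m,u)\setminus\eta$. Apply the induction hypothesis to $t$. $\square_{3.4}$

*Proof of Theorem 1.2.* For $u<v<\kappa^+$ let
$$E(u,v)=E(v,u)=D(u,v)\cup\bigcup_{\xi\in D(u,v)}T_u(\xi).$$
Let $\pi$ be the order isomorphism of this finite set onto a natural number, and put
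$$c(u,v)=\{(\pi(\xi),\pi[T_u(\xi)]):\xi\in D(u,v)\}.$$
This colouring has countably many values. Note that $T$ is always computed for the smaller of the two points.

Assume toward a contradiction that $A$ and $B$ have type $\kappa$, that $A$ lies below $B$, and that $A\cup B$ is homogeneous. In particular, $|D(u,v)|$ and $|E(u,v)|$ are constant on the pairs from $A\cup B$.

**3.5 Claim.** *There are strictly increasing sequences $x_k\in A$, $y_k\in B$, $\eta_k<\kappa$ $(k<\omega)$ and a finite $R\subseteq\eta_0$ with the following properties, where $k$ is called the index of $x_k$ and of $y_k$:*

*(a) $x_j(\eta_k)=x_k(\eta_k)$ and $y_j(\eta_k)=y_k(\eta_k)$ for $k\le j$;*

*(b) $D(u,v)\subseteq\eta_{k+1}$ if $u,v$ have indices at most $k$;*

*(c) $E(u,v)\cap[\eta_{i+1},\eta_j)=\emptyset$ if $u,v$ have indices $i<j$;*

*(d) $D(x_k,y_k)\cap\eta_k=R$.*

*Every subsequence has the same properties.*

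*Proof.* We keep decreasing sets of candidates $A_k\subseteq A$ and $B_k\subseteq B$ of size $\kappa$. Given $\eta_k$ and the points of smaller index, use the regularity of $\kappa$ to choose $A_k$ so that $v(\eta_k)$ does not depend on $v\in A_k$, and neither does $E(u,v)\cap\eta_k$ for any point $u$ already chosen. Choose $B_k$ in the same way. Pick $x_k\in A_k$ and $y_k\in B_k$ above the earlier choices from $A$ and $B$ respectively. Then pick $\eta_{k+1}>\eta_k$ so that (b) holds. Clause (a) is clear.

For each chosen point $u$, the sets $E(u,x_j)\cap\eta_j$, for $j$ above the index of $u$, increase with $j$ and have bounded finite size. So they are eventually constant. The same is true of $E(u,y_j)\cap\eta_j$ and, by (a), of $D(x_j,y_j)\cap\eta_j$. Hence a sufficiently sparse subsequence satisfies (c) and (d). The last sentence is immediate. $\square_{3.5}$

*Continuation of the proof of Theorem 1.2.* Let $I_k=[\eta_k,\eta_{k+1})$. If $v,w$ have indices different from $k$, then $D(v,w)\cap I_k=\emptyset$. This follows from 3.5(b) if both indices are smaller than $k$, from 3.5(a),(d) if both are larger, and from 3.5(c) otherwise. For $v$ of index different from $k$ put
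$$P_k(v)=D(x_k,v)\cap I_k,\qquad Q_k(v)=D(y_k,v)\cap I_k .$$
By 3.2(3),
$$v(\eta_k)\le w(\eta_k)\ \Longrightarrow\ P_k(v)\subseteq P_k(w)\ \text{ and }\ Q_k(v)\subseteq Q_k(w).\tag{M}$$
By 3.5(b),(c), passing to a subsequence does not change these sets. Their sizes are bounded. So by Ramsey's theorem we may assume that none of the following depends on the choice of $i<k<j$:

- the order relations among $x_i(\eta_k),\ y_i(\eta_k),\ x_j(\eta_k),\ y_j(\eta_k)$;
- the sizes of $P_k(v)$ and $Q_k(v)$, for each of $v=x_i,\ y_i,\ x_j,\ y_j$.

We denote the four positions $x_i,y_i,x_j,y_j$ by the symbols $x^-,y^-,x^+,y^+$, and compare the symbols according to the first item. By (M) and the second item, for $k\ge1$ the sets $P_k(v)$ and $Q_k(v)$ depend only on $k$ and the symbol of $v$. So we may write $P_k(x^-)$, $Q_k(y^+)$ and so on. We write $p(x^-)$, $q(y^+)$ and so on for their sizes. Note that $x^-<y^-$, by 3.5(b) and 3.2(1).

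For $1\le i<j$, Claim 3.5 gives the following decompositions. In each line, every term lies below the next.
$$
\begin{aligned}
D(x_i,x_j)&=P_i(x^+)\cup P_j(x^-), &&(1)\\
D(y_i,y_j)&=Q_i(y^+)\cup Q_j(y^-), &&(2)\\
D(x_i,y_j)&=R\cup P_i(y^+)\cup Q_j(x^-), &&(3)\\
D(x_j,y_i)&=R\cup Q_i(x^+)\cup P_j(y^-). &&(4)
\end{aligned}
$$
All four sets have the same size.

**3.6 Claim.** $p(y^-)>0$.

*Proof.* Otherwise (4) gives $D(x_j,y_1)\subseteq\eta_2$ for $j=2,3$. So for $j=2,3$, some member of $\mathcal F_{\eta_2\kappa}$ has both $x_j$ and $y_1$ in its range. By (V), these two maps agree below $y_1(\eta_2)$. Since $x_2,x_3<y_1$ and $x_2(\eta_2)=x_3(\eta_2)$, we get $x_2=x_3$, a contradiction. $\square_{3.6}$

**3.7 Claim.** *1) There are $1\le i<j$ such that $s\in T_{x_i}(s')$ whenever $s\in P_i(x^-)$ and $s'\in P_j(x^-)$ occupy the same position in the increasing enumerations of these sets.*

*2) The same holds with $y_i$, $Q_i(y^-)$, $Q_j(y^-)$ in place of $x_i$, $P_i(x^-)$, $P_j(x^-)$.*

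*Proof.* The two proofs are identical, and we give the first. Fix a position. For $k\ge1$ let $s_k$ be the member of $P_k(x^-)=D(x_0,x_k)\cap I_k$ in that position. By 3.4(2) there is $t_k\in\{s_k\}\cup T_{x_0}(s_k)$ with $t_k\ge\eta_k$ such that $\mu_k=m_{x_0}(t_k)$ satisfies
$$\mu_k\ge m_{x_0}(s_k),\qquad D(\mu_k,x_0)\subseteq\eta_k.$$
Now $D(\mu_k,x_0)\subseteq T_{x_0}(t_k)\subseteq T_{x_0}(s_k)\subseteq E(x_0,x_k)$. So by 3.5(c), in fact $D(\mu_k,x_0)\subseteq\eta_1$.

There are finitely many positions. By Ramsey's theorem and well-foundedness, we can choose $1\le i<j$ such that $\mu_i\le\mu_j$ for all positions at once.

Since $D(\mu_j,x_0)\subseteq\eta_1\le s_i$, some $f\in\mathcal F_{s_i\kappa}$ has both $\mu_j$ and $x_0$ in its range. We have $f(\sigma_{s_i})=m_{x_0}(s_i)\le\mu_i\le\mu_j$. Thus $\mu_j$ is active at $s_i$, and it goes in the same direction as $x_0$. But $x_i$ goes in the opposite direction, so
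$$s_i\in D(\mu_j,x_i).$$
Finally, $D(x_0,x_i)\subseteq\eta_j$. Applying 3.4(3) at $s_j$ and at $t_j$, we get $t_j\in\{s_j\}\cup T_{x_i}(s_j)$ and $m_{x_i}(t_j)=\mu_j$. Therefore $s_i\in T_{x_i}(t_j)\subseteq T_{x_i}(s_j)$. $\square_{3.7}$

For $u<v$ in $A\cup B$ and $\xi\in D(u,v)$, call $|T_u(\xi)|$ the *weight* of $\xi$ in $D(u,v)$. By homogeneity, the sequence of weights, listed in increasing order of $\xi$, is the same for all pairs. We count positions from $1$.

**3.8 Claim.** $y^+\le x^+$ *and* $y^-<x^+$.

*Proof.* Let $d$ be the least weight, and let $\ell$ be the last position in which it occurs. Take $i<j$ as in 3.7(1). By (M),
$$P_i(x^-)\subseteq P_i(y^-)\subseteq D(x_i,y_0),$$
so $|T_{x_i}(s)|\ge d$ for every $s\in P_i(x^-)$. By 3.7(1) and 3.4(1), every member of $P_j(x^-)$ therefore has weight greater than $d$ in $D(x_i,x_j)$. So by (1), the $\ell$-th member $\xi$ of $D(x_i,x_j)$ is the $\ell$-th member of $P_i(x^+)$. We have $|T_{x_i}(\xi)|=d$.

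Suppose that $x_i(\eta_i)<v(\eta_i)$ for $v=y_0$ or for $v=y_j$. Then $D(x_i,v)$ includes $P_i(x^+)$ by (M), and it has a member below $\eta_i$ by 3.2(1). So $\xi$ occurs in $D(x_i,v)$ with weight $d$, in a position later than $\ell$. This is impossible. Hence $y^-\le x^+$ and $y^+\le x^+$.

The first of these inequalities is strict, because $y_0(\eta_2)<y_1(\eta_2)\le x_2(\eta_2)$. $\square_{3.8}$

**3.9 Claim.** $q(y^-)>|R|$ *and* $y^-<y^+$.

*Proof.* By 3.8 and (M), $q(y^+)\le q(x^+)$. Comparing the sizes in (2) and (4), and using 3.6, we get
$$q(y^-)\ge|R|+p(y^-)>|R|.$$
So for $k\ge1$ the set $Q_k(y^-)$ is nonempty. By 3.8 and (M) it is included in $Q_k(x^+)$.

We show that this inclusion is proper, using 3.2(2) twice. Since $y_0<y_k$, the point $y_k$ goes right at $\max D(y_0,y_k)=\max Q_k(y^-)$. Since $y_k(\eta_{k+1})<x_{k+1}(\eta_{k+1})$ by 3.8, the point $y_k$ goes left at $\max(D(y_k,x_{k+1})\cap\eta_{k+1})=\max Q_k(x^+)$. So the two maxima differ.

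Thus $q(x^-)\le q(y^-)<q(x^+)$. Comparing the sizes in (3) and (4) gives $p(y^+)>p(y^-)$. By (M), $y^-<y^+$. $\square_{3.9}$

*Continuation of the proof of Theorem 1.2.* Take $i<j$ as in 3.7(2), and let
$$s=\max Q_i(y^-),\qquad s'=\max Q_j(y^-)=\max D(y_i,y_j).$$
Then $s\in T_{y_i}(s')$. By 3.9 and (M), $Q_i(y^-)\subseteq Q_i(y^+)$. So by (2), $s$ is the $h$-th member of $D(y_i,y_j)$ for some $h$ with
$$|R|<q(y^-)\le h\le q(y^+)\le q(x^+).$$
By homogeneity, for *every* $u<v$ in $A\cup B$, the $h$-th member of $D(u,v)$ belongs to $T_u(\max D(u,v))$.

Apply this to $x_j<y_i$, where now $1\le i<j$ are arbitrary. By (4) and the bounds on $h$, the $h$-th member of $D(x_j,y_i)$ lies in $Q_i(x^+)\subseteq I_i$. By 3.6, the largest member is $\xi_j=\max P_j(y^-)$, which does not depend on $i$. So $T_{x_j}(\xi_j)$ meets each of the disjoint intervals $I_1,\dots,I_{j-1}$. But $|T_{x_j}(\xi_j)|$ is the last weight, which does not depend on $j$. For large $j$ this is a contradiction. $\square_{1.2}$

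*Proof of Conclusion 1.4.* 1) By Jensen's theorem (see [De]), $L$ has a $(\kappa,1)$-morass for every regular uncountable $\kappa$. By a theorem of Kunen (see [Ka]), if $0^\#$ does not exist and $\kappa$ is weakly compact, then $(\kappa^+)^L=\kappa^+$. So a structure satisfying 3.1 in $L$ satisfies it in $V$. Apply 1.1 and 1.2.

2) By Laver [La], we may assume that $\kappa$ stays supercompact after any $\kappa$-directed closed forcing. We check that the usual forcing for adding a simplified morass is of this kind.

A condition is a structure as in 3.1 with a top level $\eta<\kappa$, together with an order preserving map $e:\varphi_\eta\to\kappa^+$. A stronger condition end-extends the structure to a top level $\eta'$, and its map $e'$ satisfies $e=e'\circ f$ for some $f\in\mathcal F_{\eta\eta'}$.

Consider a small directed family of conditions. If some member has the greatest height, it extends all the others. Otherwise take the union of the structures and add a new top level. Let its map $e^*$ be the increasing enumeration of the union of the ranges of the maps $e$, and let the maps into it be all the $(e^*)^{-1}\circ e\circ f$. Directedness gives 3.1(b),(d),(e) at the new level. So the forcing is $\kappa$-directed closed.

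Among any $\kappa^+$ conditions, two have the same structure and have ranges $r\cup a$ and $r\cup b$ with $r<a<b$. Adding one successor level gives a common extension, so the forcing is $\kappa^+$-c.c. By adding successor levels and using closure, we see that in a generic filter the heights are unbounded in $\kappa$ and the union of the ranges is unbounded in $\kappa^+$. The construction of a top level, applied to the generic filter, thus gives a structure as in 3.1. Apply 1.1 and 1.2.

3) Again let $\kappa$ be indestructible. A measurable $\mu>\kappa$ survives Laver's preparation. Let $G$ be generic for $\mathbb P=\mathrm{Col}(\kappa,<\mu)$. In $V[G]$ the cardinal $\kappa$ is supercompact and $\mu=\kappa^+$. We recall the ideal of [GJM].

Let $j:V\to M$ be the ultrapower by a normal measure on $\mu$. Then $j(\mathbb P)=\mathbb P\times\mathbb Q$, where $\mathbb Q=\mathrm{Col}(\kappa,[\mu,j(\mu)))$. If $K$ is $\mathbb Q$-generic over $V[G]$, then $j$ extends to $j:V[G]\to M[G\times K]$. In $V[G]$ put
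$$I=\{X\subseteq\mu:\ \Vdash_{\mathbb Q}\mu\notin j(X)\}.$$
This is a proper $\mu$-complete ideal containing the singletons. Let $\mathcal D$ consist of those $X$ for which there is $q\in\mathbb Q$ such that it is forced that $\mu\in j(X)$ iff $q\in K$.

If $X$ is positive, take $q$ forcing $\mu\in j(X)$, and write $q=j(g)(\mu)$. Then $\{\alpha\in X:g(\alpha)\in G\}$ belongs to $\mathcal D$, as witnessed by $q$. The conditions witnessing a small decreasing sequence in $\mathcal D$ are pairwise compatible, and their union forces $\mu$ into the $j$-image of the intersection. So 1.3 applies. $\square_{1.4}$

**3.10 Remark.** We leave two questions open.

1) Is it consistent that $\kappa$ is weakly compact and $\kappa^+\to(\alpha)^2_\omega$ for all $\alpha<\kappa^\omega$?

2) For regular $\lambda$ above a strongly compact $\kappa$, with $2^\kappa<\lambda$, does the relation of [Sh] hold for $\zeta=\kappa$?
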